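\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ce}{\mathrm{e}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\newcommand{\Var}[1]{\mathbf{Var}\left[\,#1\,\right]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title{Balls into Bins via Local Search: A Short Proof for Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the local search allocation, each of $n$ balls starts at a random vertex of an $n$-vertex graph and walks downhill to a local minimum of the load. Bogdan, Sauerwald, Stauffer and Sun proved that the maximum load on bounded-degree expanders is $\Theta(\log\log n)$. We give a short, self-contained proof of this theorem. The upper bound follows from one deterministic observation and a union bound over connected sets, with no coupling and no concentration inequality. It holds on all bounded-degree graphs of exponential growth, fails with probability $n^{-\omega(1)}$, and allows ties to be broken arbitrarily.
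\end{abstract}

\section{Introduction}

Throwing $n$ balls independently into $n$ uniformly random bins, the \emph{$1$-choice process}, typically produces a maximum load of order $\log n/\log\log n$~\cite{RS98}. If every ball instead takes the less loaded of two random bins, this falls to order $\log\log n$~\cite{ABKU99,KLM96}. When the bins are processors in a network, however, two random bins are usually far apart, and one would like to balance the load by looking only at nearby bins.

Bogdan, Sauerwald, Stauffer and Sun~\cite{BSSS13} introduced the \emph{local search allocation} for this purpose. The bins are the $n$ vertices of a graph $G$, and they start out empty. Balls arrive one after another, each at an independent, uniformly random vertex called its \emph{birthplace}. As long as the vertex it occupies has a neighbor of strictly smaller load, the ball moves to a least loaded neighbor. When there is no such neighbor, the ball is placed. The main theorem of~\cite{BSSS13} says that, on an expander, this local rule matches two independent choices up to a constant factor. Our aim is to give a simple proof of it.

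\begin{thm}[Expander graphs]\label{thm:main}
   Let $G$ be an $n$-vertex expander of bounded degree. Under any tie-breaking rule, the local search allocation of $n$ balls has maximum load $\Theta(\log\log n)$ with probability $1-o(1)$ as $n\to\infty$.
\end{thm}

\begin{rem}\label{rem:ties}{\rm
   The theorem is proved in~\cite{BSSS13} for ties broken uniformly at random or by a fixed ordering of the neighbors of each vertex. Here the only random events we estimate concern the birthplaces. Hence ties may even be broken by an adversary who knows all birthplaces in advance.
}\end{rem}

We obtain the upper bound in the stronger form of \cite[Theorem~3.1]{BSSS13}, which assumes only exponential growth and has failure probability $n^{-\omega(1)}$; see Theorem~\ref{thm:expander}. The lower bound needs nothing but a bound on the degrees. It and its short proof come from \cite[Theorem~1.6]{BSSS13} and are included for completeness.

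\begin{thm}[Lower bound]\label{thm:lower}
   Let $G$ be an $n$-vertex graph with degrees at most $\Delta$. Under any tie-breaking rule, the local search allocation of $n$ balls has maximum load at least $\frac{\log\log n}{2\log(2\Delta+2)}$ with probability $1-o(1)$ as $n\to\infty$.
\end{thm}

The original proof of the upper bound combines a Lipschitz property of the process, a majorization coupling, and a variance form of Azuma's inequality, inside a double induction over radii and load levels. The simplest earlier proof known to us is that of Bringmann, Sauerwald, Stauffer and Sun~\cite{BrSSS16}. They add a Lipschitz offset to the loads and show that a search never ends at a larger shifted load than it starts from. Using a lemma of Azar et al.~\cite{ABKU99}, they then construct a coupling under which the shifted loads of the $1$-choice process majorize those of the local search allocation. The bound on the maximum load is derived from this comparison. Their result is more general than Theorem~\ref{thm:main}: it is tight on every vertex-transitive graph of bounded degree, including those of slow growth, which we do not treat.

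Our proof compares the allocation with no other process. It rests on the following observation. \emph{In a connected component of the vertices with load above $M$, every ball lying above height $M$ was born in that same component.} A large component therefore forces many births in one connected set, and a first-moment calculation rules this out.

\medskip
{\bf Further Related Work.}
Several ingredients have precedents. The observation above is an analogue of a classical fact about linear probing (see \cite[Section~6.4]{K98}): the keys stored in a maximal run of occupied cells all hash into that run. Union bounds over connected witnesses of logarithmic size are standard for two-choice allocation. They go back at least to Karp, Luby and Meyer auf der Heide~\cite{KLM96}, and our Lemma~\ref{lem:counting} is close to a calculation of Kenthapadi and Panigrahy~\cite[Lemma~2.1]{KP06}. Splitting the balls into a constant number of phases is used for dense graphs in~\cite{BSSS13}, and together with witness trees by Pourmiri~\cite{P14} for an allocation based on random walks. Both papers join the phases by a monotone coupling. We avoid that step by taking $M$ to be the maximum load at the start of the phase. To our knowledge, the resulting witness (Lemma~\ref{lem:witness}) has not been used before for the local search allocation.

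\section{Basic properties}\label{sec:prelim}

Let $G=(V,E)$ have $n$ vertices and degrees at most $\Delta$. We write $B_v^r$ for the set of vertices within distance $r$ of $v$, and call a set of vertices \emph{connected} if it induces a connected subgraph. Let $X_v^{(t)}$ be the load of $v$ once balls $1,\ldots,t$ have been placed, and let $X_{\max}^{(t)}=\max_{v\in V}X_v^{(t)}$. Logarithms are natural.

We use only two features of the search: each move leads to a neighbor of strictly smaller load, and the search ends at a vertex with no neighbor of smaller load. The second feature gives the following fact, which is \cite[Lemma~2.2]{BSSS13}.

\begin{lem}[Smoothness]\label{lem:smooth}
   For all $t\geq0$ and $u,v\in V$, we have $X_v^{(t)}\leq X_u^{(t)}+\dist(u,v)$.
\end{lem}
\begin{proof}
   It suffices to treat adjacent $u$ and $v$. The inequality holds at time $0$, and only a ball placed on $v$ could break it. Just before such a ball is placed, the load of $v$ is at most that of $u$, so afterwards it is larger by at most one.
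\end{proof}

\section{Expander graphs}\label{sec:expander}

Following~\cite{BSSS13}, we say that $G$ has \emph{exponential growth} if, for some constant $\phi>0$,
\begin{equation}\label{eq:growth}
   |B_v^r|\geq\min\left\{\ce^{\phi r},\,n/2\right\}
   \quad\text{for all $v\in V$ and all integers $r\geq0$.}
\end{equation}
In an \emph{expander}, every set $S$ of at most $n/2$ vertices has at least $\alpha|S|$ neighbors outside $S$, for a constant $\alpha>0$. (For bounded degrees, the definitions by edge expansion or spectral gap are equivalent to this one.) Applying this to $B_v^0,B_v^1,\ldots$ gives~\eqref{eq:growth} with $\phi=\log(1+\alpha)$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lower} and the next result.

\begin{thm}\label{thm:expander}
   Fix $\Delta$ and $\phi>0$, and let $G$ have degrees at most $\Delta$ and satisfy~\eqref{eq:growth}. Then, under any tie-breaking rule, as $n\to\infty$,
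   $$
      \Pro{X_{\max}^{(n)}\geq\frac{18\Delta^2}{\phi}\log\log n}\leq n^{-\omega(1)}.
   $$
\end{thm}

We first describe the plan. A \emph{phase} is a fixed interval of consecutive balls. Call a set $S\subseteq V$ \emph{crowded} in a phase if $S$ is connected and at least $|S|$ balls of the phase are born in $S$. We show that a phase which raises the maximum load by more than $r$ has a crowded set containing some $B_v^r$. We then show that a phase consisting of a small constant fraction of the balls is unlikely to have any large crowded set. A constant number of such phases covers all $n$ balls.

\begin{lem}[Witness]\label{lem:witness}
   Let $0\leq a<b$ and $r\geq0$ be integers. If $X_v^{(b)}>X_{\max}^{(a)}+r$, then some set $S\supseteq B_v^r$ is crowded in the phase $\{a+1,\ldots,b\}$.
\end{lem}
\begin{proof}
   Put $M=X_{\max}^{(a)}$ and $H=\{u\in V\colon X_u^{(b)}>M\}$. By Lemma~\ref{lem:smooth}, the connected set $B_v^r$ lies in $H$. Let $S$ be the connected component of $H$ that contains it.

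   For each $u\in S$ we have $X_u^{(a)}\leq M<X_u^{(b)}$, so some ball of the phase raised the load of $u$ from $M$ to $M+1$. Loads strictly decrease along the search path of this ball, so every vertex it visited before $u$ already had load greater than $M$. Since no ball is ever removed, the whole path lies in $H$. The path ends in the component $S$, so it also starts in $S$. Different vertices $u$ give different balls, and hence at least $|S|$ balls of the phase are born in $S$.
\end{proof}

\begin{lem}[Counting]\label{lem:counting}
   Consider a phase of $m\leq n/(2\ce\Delta^2)$ balls. For every integer $k\geq1$, the probability that some set of at least $k$ vertices is crowded in this phase is at most $2n\cdot2^{-k}$.
\end{lem}
\begin{proof}
   A connected set of size $s$ is the vertex set of a walk with $2(s-1)$ steps, namely a tour around a spanning tree. So there are at most $n\Delta^{2s}$ such sets. By a union bound over the choice of $s$ balls, each of them is crowded with probability at most
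   $$
      \binom{m}{s}\Big(\frac{s}{n}\Big)^s\leq\Big(\frac{\ce m}{n}\Big)^s\leq(2\Delta^2)^{-s}.
   $$
   The total probability is therefore at most $\sum_{s\geq k}n\,2^{-s}=2n\cdot2^{-k}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:expander}}]
   Let $n$ be large. Split the balls into $6\Delta^2$ phases of at most $\lceil n/(6\Delta^2)\rceil$ balls each. Since $2\ce<6$, Lemma~\ref{lem:counting} applies to every phase. Set $r=\lceil(2/\phi)\log\log n\rceil$, so that $|B_v^r|\geq\log^2n$ for all $v$ by~\eqref{eq:growth}.

   By Lemma~\ref{lem:witness}, a phase that raises the maximum load by more than $r$ has a crowded set of at least $\log^2 n$ vertices. By Lemma~\ref{lem:counting}, the probability that this happens in some phase is at most
   $$
      6\Delta^2\cdot2n\cdot2^{-\log^2n}=n^{-\omega(1)}.
   $$
   If it happens in no phase, then $X_{\max}^{(n)}\leq6\Delta^2r<(18\Delta^2/\phi)\log\log n$.
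\end{proof}

\section{Lower bound for sparse graphs}\label{sec:lower}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}}]
   With probability $1-o(1)$, some vertex $v$ is the birthplace of at least $\sqrt{\log n}$ balls (Lemma~\ref{lem:onechoice}). Let $\beta=X_{\max}^{(n)}$. Loads lie between $0$ and $\beta$ and strictly decrease along a search, so every ball born at $v$ is placed in $B_v^\beta$. Each vertex there holds at most $\beta$ balls, which gives
   $$
      \sqrt{\log n}\leq\beta\,|B_v^\beta|\leq\beta(\Delta+1)^\beta\leq(2\Delta+2)^\beta.
   $$
   Taking logarithms finishes the proof.
\end{proof}

\appendix
\section{A standard technical result}

The next lemma, used only for the lower bound, is a weak form of the classical estimate for the $1$-choice process. We recall its second-moment proof (cf.~\cite{RS98}).

\begin{lem}\label{lem:onechoice}
   With probability $1-o(1)$, some vertex is the birthplace of at least $\sqrt{\log n}$ of the $n$ balls.
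\end{lem}
\begin{proof}
   Let $k=\lceil\sqrt{\log n}\,\rceil$, and let $Y$ count the vertices at which exactly $k$ balls are born. A given vertex is counted with probability
   $$
      p=\binom nk n^{-k}\Big(1-\frac1n\Big)^{n-k}\geq\frac{1}{\ce\,k^k}=n^{-o(1)},
   $$
   so $\Ex{Y}=np\to\infty$. Two given vertices are both counted with probability
   $$
      \binom nk\binom{n-k}{k}n^{-2k}\Big(1-\frac2n\Big)^{n-2k}
      \leq p^2\Big(1-\frac1n\Big)^{-2k}=(1+o(1))\,p^2.
   $$
   Thus $\Var{Y}\leq np+o(n^2p^2)$, and Chebyshev's inequality gives $\Pro{Y=0}=o(1)$.
\end{proof}

\end{document}
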